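# Short existential monadic sentences on random graphs: a complete classification and undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every constant $p\in(0,1)$ we determine which bounds on the number of monadic variables, the number of first order variables and the quantifier depth yield a zero-one law for existential monadic second order (EMSO) sentences on $G(n,p)$. We also prove that it is undecidable whether an EMSO sentence with two first order variables has a limiting probability. This holds for every $p$, even at first order quantifier depth two and without equality.

## 1. Introduction

Graphs are simple and undirected, and $p\in(0,1)$ is constant. Write $P_n(\varphi)=\mathbb P(G(n,p)\models\varphi)$. Let $\mathcal E(m,v,d)$ be the class of sentences $\exists X_1\dots\exists X_m\,\phi$, where the $X_i$ are monadic and $\phi$ is first order, with at most $v$ reusable variables and quantifier depth at most $d$. A class obeys the *convergence law* if $P_n(\varphi)$ converges for each of its sentences. It obeys the *zero-one law* if, in addition, every limit is $0$ or $1$.

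### Previous results

First order logic obeys the zero-one law [2, 3]. Convergence fails for monadic second order logic (Kaufmann and Shelah [4]) and for EMSO on graphs (Le Bars [7]). The best known results for short sentences are the following.

* Zhukovskii [10] proved that $\mathcal E(1,2,2)$ obeys the zero-one law if $p\notin\mathcal G:=\{\frac{3-\sqrt5}2,\frac{\sqrt5-1}2\}$, and violates the convergence law if $p\in\mathcal G$.
* Popova and Zhukovskii [9] proved non-convergence in $\mathcal E(2,2,2)$ and $\mathcal E(1,2,3)$ for $p=1/2$. They also obtained non-convergence at depth two for a dense set of $p$, with a number of monadic variables depending on $p$.
* Akhmejanova and Zhukovskii [1] found one sentence in $\mathcal E(3,2,3)$ with $\liminf P_n=0<\limsup P_n$ for every $p$.

These counterexamples are all written with equality. Equality-free counterexamples with two variables, or with first order prefix $\forall\forall\exists$, were known for structures with directed relations [6]. See [5] for a survey of prefix classes and their decision problems.

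### New results

Our first theorem extends that of [10] to all values of the parameters.

**Theorem 1.** *Let $p\in(0,1)$ and $m,v,d\ge1$. The following are equivalent.*

1. *$\mathcal E(m,v,d)$ obeys the zero-one law.*
2. *$\mathcal E(m,v,d)$ obeys the convergence law.*
3. *Either $\min(v,d)=1$, or $(m,d)=(1,2)$ and $p\notin\mathcal G$.*

The new part is non-convergence in $\mathcal E(2,2,2)$ and $\mathcal E(1,2,3)$ for every $p$. We prove it in a strong form. Say that $\varphi$ *oscillates fully* if $\liminf P_n(\varphi)=0$ and $\limsup P_n(\varphi)=1$.

**Theorem 2.**

* (a) *A single sentence of $\mathcal E(2,2,2)$ oscillates fully for all $p$.*
* (b) *For every $p$, some sentence of $\mathcal E(1,2,3)$ oscillates fully.*
* (c) *A single sentence of $\mathcal E(1,2,5)$ oscillates fully for all $p$.*

Part (a) improves [1] in the number of monadic variables, the depth and the amplitude. By Theorem 1, none of its three parameters can be lowered.

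Our main result shows that individual two-variable sentences cannot be classified effectively.

**Theorem 3.** *Consider any one of the following classes of equality-free EMSO sentences:*

* (i) *those with two first order variables and first order quantifier depth two;*
* (ii) *those with two first order variables and two monadic variables;*
* (iii) *those whose first order part is prenex with prefix $\forall\forall\exists$.*

*From an integer polynomial $f$ one can compute a sentence $\varphi_f$ in the class such that, for every $p\in(0,1)$:*

* *if $f$ has no zero in positive integers, then $P_n(\varphi_f)\to0$;*
* *otherwise, $\liminf P_n(\varphi_f)=0$ and $\limsup P_n(\varphi_f)\ge 1/(1+4\pi)$.*

No algorithm decides whether an integer polynomial has a zero in positive integers [8]. Hence, **for every fixed $p$ and each of these classes, it is undecidable whether $P_n(\varphi)$ converges, and it is undecidable whether $P_n(\varphi)\to0$.** To our knowledge, this was not known for two-variable EMSO on graphs even with equality and unbounded depth.

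The use of domination to pin down the size of a set comes from [6, 10, 9, 1]. Defining one set as the non-neighbourhood of another comes from [9]. The main new idea is a pair of nearly critical extension problems, which together force $|H|^2\approx2\kappa|W|$ for two sets $H,W$, where $\kappa=\Theta(\log n)$. The error is small enough to recover exact integer arithmetic.

## 2. First moment estimates

Let $V=[n]$, $G=G(n,p)$, $q=1-p$ and $\beta=\ln(1/q)$. We abbreviate "with probability tending to 1" to a.a.s. Define the real number $\kappa=\kappa(n)\sim\beta^{-1}\ln n$ by
$$nq^\kappa=\kappa,$$
and put $\ell=3\beta^{-1}\ln\kappa$. We use the two sequences
$$n_k=\lfloor kq^{-k}\rfloor,\qquad n_k'=\lfloor (k+\tfrac12)q^{-k-1/2}\rfloor,$$
along which $\kappa=k+o(1)$ and $\kappa=k+\frac12+o(1)$ respectively. A set *dominates* a disjoint set $R$ if it contains a neighbour of every vertex of $R$.

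A.a.s. $G$ is *typical*, meaning that it has the following two properties.

* **(T1)** All cliques and independent sets have size $O(\kappa)$.
* **(T2)** Let $|D|\le\kappa-\ell$ and $u\notin D$. Among the other vertices with no neighbour in $D$, more than $\kappa^2$ are adjacent to $u$ and more than $\kappa^2$ are not.

Property (T1) is the usual union bound. Each count in (T2) is binomial with mean $\Omega(\kappa^4)$, so (T2) follows from Chernoff's bound and a union bound over $e^{O(\kappa^2)}$ choices.

Suppose that $D_1,\dots,D_4$ have size at least $\kappa-\ell$ and pairwise intersections of size at most $(1-\Omega(1))\kappa$. Let $R$ be disjoint from them, with $|R|=n-O(\kappa)$. A vertex of $R$ has neighbours in all four sets with probability at most $1-\sum_i q^{|D_i|}+\sum_{i<j}q^{|D_i\cup D_j|}$. The last sum is $o(1/n)$, so
$$\mathbb P(\text{every }D_i\text{ dominates }R)\le\exp\Big(-n\sum_iq^{|D_i|}+o(1)\Big).\tag{1}$$

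Let $a,b\ge0$ be integers and $N=a+b$. The expected number of disjoint triples $(A,B,\{s\})$ with $|A|=a$, $|B|=b$ and independent union is at most
$$J(a,b):=\frac{n^{N+1}}{a!\,b!}q^{N(N+1)/2}\le\kappa e^{2\kappa}q^{(N+1)(N-2\kappa)/2}.\tag{2}$$
Here we used $n=\kappa q^{-\kappa}$ and $\kappa^a/a!\le e^\kappa$.

Put $g(x)=x+e^{-x}-1$. This convex function is positive except at $0$, and $g(x)\ge|x|-1$. If $a=\kappa+i$, $b=\kappa+j$ and $z=i+j$, then the exponent of $q$ on the right of (2) is $\kappa z+z(z+1)/2\ge\kappa z-1/8$. Therefore
$$J(a,b)\,e^{-nq^a-nq^b}\le O(\kappa)\,e^{-\kappa g(\beta i)-\kappa g(\beta j)}.\tag{3}$$

A *frame* $(X,Y,s)$ consists of disjoint nonempty sets $X,Y,\{s\}$ such that:

* no vertex of $Y$ has a neighbour in $X\cup Y\cup\{s\}$;
* every vertex outside $X\cup Y\cup\{s\}$ either has neighbours in both $X$ and $Y$, or is a *twin* of $s$, meaning that it has the same neighbours in $X\cup Y$ as $s$.

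Its *pattern* is $G[X\cup\{s\}]$. A pattern is *light* if one of the following holds:

* it has at most two edges;
* $p<1/2$ and it is a clique together with isolated vertices;
* $p=1/2$ and it is a clique together with one isolated vertex.

A *base* $(X,Y,S)$ consists of disjoint nonempty sets such that $I=X\cup Y\cup S$ is independent and each of $X,Y$ dominates $V\setminus I$. For every $s\in S$, the triple $(X,Y,s)$ is then a frame with edgeless pattern.

**Lemma 4.** (a) *Along $n'_k$, a.a.s. there is no frame with a light pattern.*

(b) *As $n\to\infty$, a.a.s. every base has $|S|=1$ and $|X|,|Y|\in[\kappa-1,\kappa+1]$.*

*Proof.* Consider a frame with a light pattern in a typical graph. By (T1), $a=|X|$ and $b=|Y|$ are $O(\kappa)$. Also $a,b>\kappa-\ell$. Otherwise, apply (T2) with $D$ the offending set and $u$ in the other set. This gives a vertex outside the frame that has no neighbour in $D$ and is not a twin of $s$.

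It therefore suffices to count frames with sizes in this range. A given vertex is a twin of $s$ with probability $O(q^{a+b})=o(1/n)$, because either $p\le q$ or $s$ has degree at most two in the pattern. So the second condition on a frame has probability at most
$$\big((1-q^a)(1-q^b)+o(1/n)\big)^{n-a-b-1}\le e^{-nq^a-nq^b+o(1)}.$$
A pattern $\Gamma$ is $(p/q)^{e(\Gamma)}$ times as likely as the edgeless one. The sum of these weights over light patterns is $e^{o(\kappa)}$. Indeed, the first and third kinds contribute $O(\kappa^4)$, and the second contributes at most
$$\sum_w (a+1)^w(p/q)^{\binom w2}=e^{O(\ln^2\kappa)}.$$
Along $n_k'$ we have $|a-\kappa|\ge1/3$ for large $k$, so (3) is $e^{-\Omega(\kappa)}$. Summing over the $O(\kappa^2)$ pairs $(a,b)$ proves (a).

The same bound excludes, for all $n$, bases with $|a-\kappa|>1$ or $|b-\kappa|>1$. Specifying a second vertex of $S$ multiplies (3) by $O(nq^{a+b})\le n^{-1+o(1)}$, which excludes $|S|\ge2$. ∎

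## 3. An existence lemma

One second moment computation serves all our constructions. Let $n=n_k$, so that $nq^k=k+o(1)$. Fix the following data:

* a set $U\subseteq V$ with $|V\setminus U|=O(k)$;
* a set $F\subseteq V\setminus U$ with $|F|=O(\sqrt k)$;
* subsets $F_1,F_2,E_1,E_2\subseteq F$ with $F_1\cap F_2=\emptyset$.

Put
$$a=k-|F_1|,\quad b=k-|F_2|,\quad r=|F_1|+|F_2|,\quad t=2k+1-r,\quad \eta=a|E_1|+b|E_2|.$$

A *candidate* is a tuple $(A,B,s,\Gamma)$. Here $A,B,\{s\}$ are disjoint subsets of $U$ with $|A|=a$ and $|B|=b$, and $\Gamma$ belongs to a list, depending on $(A,B,s)$, of $D$ distinct graphs on $T=A\cup B\cup\{s\}$. We assume that $1\le D\le k^2$, that all listed graphs have the same number $\gamma$ of edges, and that $\gamma\le3$ unless $p=1/2$.

The candidate is *realized* if both of the following hold:

* **Local conditions.** $G[T]=\Gamma$, and there are no $A$–$E_1$ edges and no $B$–$E_2$ edges.
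* **Domination.** Each of the $k$-sets $P=A\cup F_1$ and $Q=B\cup F_2$ dominates $U\setminus T$.

**Lemma 5.** *The number $Z$ of realized candidates has mean $\mu=\Theta(Dq^{\eta-tr/2})$, and*
$$\mathbb P(Z>0)\ge\frac{\mu}{\mu+2}-o(1).$$
*If $F=\emptyset$, $D=1$ and $\gamma=0$, then $\mu\to1/(2\pi)$.*

*Proof.* There are $(1+o(1))Dn^t/(a!b!)$ candidates. The local conditions have probability $\rho=(p/q)^\gamma q^{\binom t2+\eta}$. Independently, domination has probability $(1+o(1))e^{-2k}$. Hence
$$\mu\sim D(p/q)^\gamma\, k\cdot\frac{e^{-k}k^a}{a!}\cdot\frac{e^{-k}k^b}{b!}\cdot q^{\eta-tr/2}.$$
Since $a,b=k-O(\sqrt k)$, Stirling's formula gives both claims about $\mu$. By Cauchy–Schwarz it remains to prove
$$\mathbb EZ^2\le(1+o(1))\mu^2+(2+o(1))\mu.\tag{4}$$

Fix a candidate, and mark the data of a second candidate with primes. Let $i=|T\cap T'|$. We retain only the local conditions and *joint domination*, the event that $P,Q,P',Q'$ all dominate $U\setminus(T\cup T')$. This event is independent of the local conditions.

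**Overlap $i\le3k/2$.** For $i=0$, (1) bounds the contribution to $\mathbb EZ^2$ by $(1+o(1))\mu^2$.

For $i\ge1$, the proportion of second candidates with overlap $i$ is at most $(t^2/|U|)^i$. At most $i^2/2+i|F|$ vertex pairs occur in both sets of local conditions, so these hold together with probability $O(\rho^2q^{-i^2/2-i|F|})$. For large $k$,
$$\big(t^2q^{-i/2-|F|}/|U|\big)^i\le q^{ik/5}.$$
If $i\le k/2$, then (1) applies and the contribution is $O(\mu^2q^{ik/5})$. If $i>k/2$, we ignore domination and obtain $O(\mu^2e^{4k}q^{ik/5})$. These terms sum to $o(\mu^2)$.

**Overlap $i>3k/2$.** Put $j=t-i$. There are at most $(tn)^j$ choices of $T'$. Given the first local conditions, the second have probability $O(q^{ij})$, by considering the pairs between $T'\setminus T$ and $T\cap T'$. For large $k$,
$$(tn)^jq^{ij}\le q^{jk/3}.\tag{5}$$

Fix $T'$. We sum the probability of joint domination over the candidates on $T'$. Call a $k$-set *close* if it can be obtained from $P$ or from $Q$ by replacing at most $\varepsilon k$ elements, where $\varepsilon>0$ is a small constant.

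1. *Neither $P'$ nor $Q'$ is close.* There are at most $Dt2^t$ such candidates. By (1), their total is $O(Dt\,4^ke^{-4k})=o(e^{-2k})$.

2. *At least one is close, but $\{P',Q'\}\ne\{P,Q\}$.* The close set and $s'$ determine the other set. So the number of such candidates is at most
$$4Dt\Big(\sum_{l\le\varepsilon k}\binom{3k}l\Big)^2\le e^{p^2k/2}$$
for small enough $\varepsilon$. One of the two sets, say $P'$, differs from both $P$ and $Q$. Fix a vertex in each of the disjoint sets $P\setminus P'$ and $Q\setminus P'$. With probability $p^2q^k$, an outside vertex is adjacent to both fixed vertices and has no neighbour in $P'$. Thus joint domination has probability at most
$$\big((1-q^k)^2-p^2q^k\big)^{n-O(k)}=(1+o(1))e^{-2k-p^2k}.$$
The total is again $o(e^{-2k})$.

3. *$\{P',Q'\}=\{P,Q\}$.* There are at most $2D$ such candidates, each contributing $(1+o(1))e^{-2k}$. If $T'=T$, at most two of them are compatible with the first candidate, because we need $\Gamma'=\Gamma$.

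So $j=0$ contributes at most $(2+o(1))\mu$. By (5), the terms with $j\ge1$ contribute $O(\mu D\sum_{j\ge1}q^{jk/3})=o(\mu)$. This proves (4). ∎

## 4. Proofs of Theorems 1 and 2

We identify a formula with one free variable with the set it defines. Write $N_Z(x)$ for $\exists y\,(Z(y)\wedge x\sim y)$. Passing from $Z$ to $N_Z$ adds one to the depth. Saying that $Z$ is independent, a clique or a singleton adds two. By interchanging the names $x$ and $y$, all of this can be done with two variables.

Each sentence below has two properties:

* it implies that a frame with a light pattern exists;
* it holds whenever a candidate is realized, for $U=V$, $F=\emptyset$ and a suitable list with $D\to\infty$.

By Lemma 4, its probability then tends to $0$ along $n_k'$. By Lemma 5, it tends to $1$ along $n_k$.

**Theorem 2(a).** Two monadic variables encode a partition $V=X'\sqcup C\sqcup Y\sqcup R$. Put $X=X'\cup C$ and
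$$\sigma(x)=R(x)\wedge N_C(x)\wedge\neg N_{X'\cup Y}(x).$$
The sentence says that $C$ is a singleton, $Y$ is nonempty, $X\cup Y$ is independent, and
$$\exists x\,\sigma(x)\ \wedge\ \forall x\,\big(R(x)\to[\sigma(x)\vee(N_X(x)\wedge N_Y(x))]\big).$$
It has depth two. It holds exactly when there is a frame whose pattern has a single edge, incident with $s$. For the list, take the $k$ graphs whose only edge is $sc$, with $c\in A$.

**Theorem 2(b).** From a single monadic variable $X$, define
$$W=X\cap N_X,\qquad Y=V\setminus(X\cup N_X),\qquad S=N_X\setminus(X\cup N_Y).$$
These formulas have depths $1$, $1$ and $2$. Let $\chi(X)$ say that $X,Y,S$ are nonempty and $Y$ is independent. It has depth three. If $\chi(X)$ holds and all vertices of $S$ have the same neighbours in $X$, then $(X,Y,s)$ is a frame for each $s\in S$.

For $p<1/2$, take the depth-three sentence
$$\exists X\,\Big[\chi(X)\ \wedge\ W\text{ is a clique}\ \wedge\ \forall x\Big(S(x)\to\forall y\big(X(y)\to(x\sim y\leftrightarrow W(y))\big)\Big)\Big].$$
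The pattern of the resulting frame is the clique $W\cup\{s\}$ together with isolated vertices, so it is light. For the list, take the $\binom k2$ graphs whose edges form a triangle $scc'$ with $c,c'\in A$. For a realized candidate, the choice $X=A$ gives $Y=B$, $S=\{s\}$ and $W=\{c,c'\}$, and the sentence holds.

For $p=1/2$, add the depth-three conjunct that $X\setminus W$ is a singleton. The pattern is again light. For the list, take the $k$ graphs whose edges form a clique on $(A\setminus\{c\})\cup\{s\}$, with $c\in A$. Again $X=A$ is a witness.

For $p>1/2$, take the sentence for $1-p$ and replace $x\sim y$ by $x\ne y\wedge\neg(x\sim y)$ throughout.

**Theorem 2(c).** Put $W'=X\cap N_S$, which has depth three. The sentence says that, for some $X$, the formula $\chi(X)$ holds, $W'\subseteq W$, and both $W'$ and $W\setminus W'$ are singletons. It has depth five.

Write $W'=\{c\}$ and $W=\{c,c'\}$. Every vertex of $S$ has $c$ as its only neighbour in $X$. So we obtain a frame whose pattern has exactly the edges $sc$ and $cc'$. For the list, take the $k(k-1)$ graphs with these two edges, where $c,c'\in A$. Once more $X=A$ is a witness. ∎

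**Proof of Theorem 1.** Suppose $\min(v,d)=1$. Then the only available binary atoms have the form $x=x$ or $x\sim x$. So the truth of the first order part depends only on which of the $2^m$ membership types are realized. For $n\ge2^m$, every nonempty set of types can be realized in every graph, and the zero-one law follows.

Now let $v,d\ge2$. Depth-two sentences can be written with two variables, so the case $(m,d)=(1,2)$ is the theorem of [10] quoted in the introduction. In every other case, the class contains $\mathcal E(2,2,2)$ or $\mathcal E(1,2,3)$, and convergence fails by Theorem 2. ∎

## 5. Defining squaring

Let $(X,Y,S)$ be a base and $I=X\cup Y\cup S$. Let $H,W$ be disjoint nonempty subsets of $X\cup S$, with sizes $h,w$.

We define two tests on $(H,W)$. Each asks for disjoint sets $A,B,C\subseteq V\setminus I$ such that $C\neq\emptyset$, the set $A\cup B\cup C$ is independent, and the following conditions hold.

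| Test | Forbidden edges | Sets that each dominate $V\setminus(I\cup A\cup B\cup C)$ |
|---|---|---|
| $+$ | $H$–$A$ and $W$–$B$ | $P=A\cup H$ and $Q=B$ |
| $-$ | $H$–$B$ | $P=A\cup H$ and $Q=B\cup W$ |

Write $\mathrm{Sq}(H,W)$ if $H,W$ are as above and pass both tests. The two tests may use different witnesses.

**Lemma 6.** *As $n\to\infty$, a.a.s. the following holds for every base and all $H,W$ with $\mathrm{Sq}(H,W)$:*
$$w\le\kappa^{0.41},\qquad \Big|\frac h{\sqrt{2\kappa}}-\sqrt w\Big|\le\kappa^{-0.49}.$$

*Proof.* By Lemma 4, we need only count bases with $|S|=1$ and $|X|,|Y|\in[\kappa-1,\kappa+1]$. In particular $h+w\le\kappa+2$.

For a witness to either test, write $a=|A|$, $b=|B|$, $|P|=\kappa+i$, $|Q|=\kappa+j$ and $z=i+j$. By typicality, we need only count witnesses with $|C|=O(\kappa)$ and $-\ell\le i,j\le O(\kappa)$. There are $O(\kappa^4)$ choices of the sizes $(|X|,|Y|,h,w,a,b)$.

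In test $+$, we have $a=\kappa+i-h$ and $b=\kappa+j$, and the table forbids $\eta=ha+wb$ edges. In test $-$, we have $a=\kappa+i-h$, $b=\kappa+j-w$ and $\eta=hb$. Substituting in (2) and expanding gives
$$J(a,b)\,q^\eta\le\kappa e^{2\kappa}\,q^{\,\Delta_\pm+\kappa z+\Lambda_\pm+z(z+1)/2},\tag{6}$$
where
$$\begin{aligned}
\Delta_+&=\kappa w-\frac{h^2}2,&\qquad \Lambda_+&=-\frac h2-(h-w)j,\\
\Delta_-&=\frac{h^2+w^2}2-\kappa w,&\Lambda_-&=-\frac{h+w}2-(h+w)i-wj.
\end{aligned}$$
We bound $\Delta_+$ and $\Delta_-$ in two steps, applying a union bound to each test separately.

**Step 1: $H$ and $W$ are small.** Ignore all domination conditions, and retain only one vertex of $C$. By (2), the expected number of choices of $(X,Y,S)$ is $e^{O(\kappa)}$. There are at most $3^{\kappa+2}$ choices of $(H,W)$.

The coefficients of $i$ and $j$ in $\kappa z+\Lambda_\pm$ lie in $[-2,2\kappa+2]$, so $\kappa z+\Lambda_\pm\ge-O(\kappa\ln\kappa)$. By (6), the expected number of configurations with given sizes is therefore at most $e^{O(\kappa\ln\kappa)}q^{\Delta_\pm}$.

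Hence a.a.s. every pair passing both tests satisfies $\Delta_+,\Delta_-\le O(\kappa\ln\kappa)$. Adding these inequalities gives $w^2=O(\kappa\ln\kappa)$. The bound on $\Delta_-$ gives $h^2\le2\kappa w+O(\kappa\ln\kappa)$. Thus, for large $n$,
$$h+w\le\kappa^{0.8}.\tag{7}$$

**Step 2: the precise bound.** We now count only configurations satisfying (7). Each vertex of $C$ after the first multiplies the bound (6) by at most $nq^{a+b}=o(1)$. So summing over $|C|$ costs a factor $1+o(1)$.

The pairwise intersections of $X,Y,P,Q$ have size at most $\kappa^{0.8}$. Thus (1) bounds the probability that all four dominate $V\setminus(I\cup A\cup B\cup C)$. This event is independent of the required non-edges.

By (3), the base, together with the factors for $X$ and $Y$ in (1), contributes $O(\kappa)$. There are at most $(\kappa+2)^{h+w}$ choices of $(H,W)$. Combining (6) with the factors for $P$ and $Q$ in (1), the expected number of configurations with given sizes is at most
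$$O(\kappa^2)\,(\kappa+2)^{h+w}\,q^{\Delta_\pm+\Lambda_\pm}\,e^{-\kappa g(\beta i)-\kappa g(\beta j)}.\tag{8}$$
Since $|\Lambda_\pm|\le(h+w)(1+|i|+|j|)$ and $|x|\le g(x)+1$, we have
$$q^{\Lambda_\pm}\le\exp\big((h+w)(\beta+2+g(\beta i)+g(\beta j))\big).$$
As $2\le h+w\le\kappa$, the quantity (8) is at most $\kappa^{O(h+w)}q^{\Delta_\pm}$. So there is a constant $K$ such that a.a.s. every pair passing both tests satisfies
$$\Delta_+,\Delta_-\le K(h+w)\ln\kappa.$$

The bound on $\Delta_+$ reads $w(\kappa-K\ln\kappa)\le h(h/2+K\ln\kappa)$, so $w\le h$ by (7). It follows that
$$w^2\le8Kh\ln\kappa,\qquad |h^2-2\kappa w|\le4Kh\ln\kappa.$$
The first inequality and (7) give $w\le\kappa^{0.41}$. Dividing the second by $h+\sqrt{2\kappa w}$ gives $|h-\sqrt{2\kappa w}|\le4K\ln\kappa$, which completes the proof. ∎

The next lemma is the converse that we need.

**Lemma 7.** *Let $n=n_k$, and fix disjoint sets $X,Y,S$ of sizes $k,k,1$. Fix disjoint nonempty $H,W\subseteq X\cup S$ with $w=O(1)$ and $h^2=2kw$. Conditionally on $(X,Y,S)$ being a base, $\mathrm{Sq}(H,W)$ holds with probability $1-o(1)$.*

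*Proof.* Put $U=V\setminus I$ and $F=H\cup W$. The existence of witnesses for the tests depends only on the edges inside $U$ and between $U$ and $F$.

First give these edges their unconditioned distribution, and apply Lemma 5 with the edgeless graph as the only listed graph.

* For test $+$, take $(F_1,F_2,E_1,E_2)=(H,\emptyset,H,W)$. Then $\eta-tr/2=-h/2$.
* For test $-$, take $(F_1,F_2,E_1,E_2)=(H,W,\emptyset,H)$. Then $\eta-tr/2=(w^2-w-h)/2$.

In both cases $\mu\to\infty$. So a.a.s. both tests have witnesses, with $C=\{s\}$.

Now condition on the base. The edges inside $U$ are unaffected. The adjacency vectors from the vertices of $U$ to $F$ remain independent of those edges and of each other. Relative to its original law, the vector of a vertex $u$ has density
$$\frac{\mathbb P(u\text{ has a neighbour in }X\mid\text{its adjacencies to }F)}{1-q^k}=1+O(q^{k-|F|}).$$
Under the original law this density has mean $1$. So the product of the densities has mean $1$ and second moment $(1+O(q^{2k-2|F|}))^{|U|}=1+o(1)$. The two distributions are therefore at total variation distance $o(1)$. ∎

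## 6. Proof of Theorem 3

### A normal form

Move the negative terms of $f=0$ to the other side, add $1$ to both sides, and introduce variables for subterms. This gives a system of equations of the forms $x=1$, $x+y=z$ and $xy=z$, which is solvable in positive integers exactly when $f=0$ is. Moreover,
$$xy=z\iff (x+y)^2+z^2+1^2=x^2+y^2+(z+1)^2.$$
So we may assume that every equation has one of the forms
$$x=1,\qquad x+y=z,\qquad x_1^2+x_2^2+x_3^2=x_4^2+x_5^2+x_6^2.\tag{9}$$

### The sentence

We represent an integer $x$ by a set of size $x^2$. Relative to a base $(X,Y,S)$, define three relations.

* $\mathrm{Eq}(W,W')$: some $H$ satisfies $\mathrm{Sq}(H,W)$ and $\mathrm{Sq}(H,W')$.
* $\mathrm{Add}(W_1,W_2,W_3)$: some disjoint $H_1,H_2$ satisfy $\mathrm{Sq}(H_1,W_1)$, $\mathrm{Sq}(H_2,W_2)$ and $\mathrm{Sq}(H_1\cup H_2,W_3)$.
* $\mathrm{Num}(W)$: some $W'$ satisfies $\mathrm{Add}(W,S,W')$.

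The sentence $\varphi_f$ asserts that there is a base and, for each unknown $x$, a set $W_x$ with $\mathrm{Num}(W_x)$. For each equation of the three forms in (9), it further requires, respectively:

1. $\mathrm{Eq}(W_x,S)$;
2. $\mathrm{Add}(W_x,W_y,W_z)$;
3. sets $W'_1,\dots,W'_6$ with $\mathrm{Eq}(W'_i,W_{x_i})$ for each $i$ and $W'_1\sqcup W'_2\sqcup W'_3=W'_4\sqcup W'_5\sqcup W'_6$.

All sets, including the witnesses to the tests, are quantified existentially at the front. What remains is a conjunction of Boolean relations between sets, prohibitions of edges, nonemptiness conditions and domination conditions. Each has the form $\forall x\forall y\,\alpha$ or $\forall x\exists y\,\alpha$, with $\alpha$ quantifier-free and equality-free. So $\varphi_f$ belongs to class (i).

### If there is no solution

Assume the conclusions of Lemmas 4(b) and 6, with $n$ large. Lower-case letters denote the sizes of the corresponding sets.

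If $\mathrm{Eq}(W,W')$ holds, then $|\sqrt w-\sqrt{w'}|\le2\kappa^{-0.49}$ and $w,w'\le\kappa^{0.41}$. Hence $|w-w'|<1$, so $w=w'$.

If $\mathrm{Add}(W_1,W_2,W_3)$ holds, then
$$|\sqrt{w_1}+\sqrt{w_2}-\sqrt{w_3}|\le3\kappa^{-0.49}.\tag{10}$$

Suppose $\mathrm{Num}(W)$ holds with witness $W'$. Since $|S|=1$, (10) shows that the integer
$$(w'-w-1)^2-4w=\big(w'-(\sqrt w+1)^2\big)\big(w'-(\sqrt w-1)^2\big)$$
is $O(\kappa^{-0.49}w)=o(1)$. It is therefore zero, and so $w$ is a perfect square.

Consequently, if $\varphi_f$ holds, the numbers $\sqrt{|W_x|}$ are positive integers. They satisfy the additive equations exactly, by (10). They satisfy the other equations because $\mathrm{Eq}$ implies equality of sizes. So if the system has no solution, then $P_n(\varphi_f)\to0$.

### If there is a solution

The sentence implies that a base exists. By Lemma 4(a), its probability tends to $0$ along $n_k'$.

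Fix a solution, and take $n=n_k$ with $k=2\nu^2$ for integers $\nu\to\infty$. For each disjoint triple $(X,Y,S)$ of sizes $k,k,1$, make the following choices in advance.

* Choose the sets $W_x$ and the auxiliary sets $W'$, $W_i'$ inside $X$, with the bounded square sizes dictated by the solution and with the required equalities of disjoint unions.
* For each occurrence of $\mathrm{Eq}$ or $\mathrm{Add}$, including those in $\mathrm{Num}$, choose $H$, or $H_1$ and $H_2$, from unused vertices of $X$. A set paired with a set of size $w$ receives size $2\nu\sqrt w$.

These choices use only $O(\sqrt k)$ vertices. Every required instance $\mathrm{Sq}(H,W)$, including those with $H=H_1\cup H_2$, then has $h^2=2kw$.

Apply Lemma 5 with $U=V$, $F=\emptyset$ and the edgeless graph. The expected number of bases of sizes $k,k,1$ tends to $1/(2\pi)$, and such a base exists with probability at least $1/(1+4\pi)-o(1)$. There are boundedly many required instances of $\mathrm{Sq}$. By Lemma 7, the expected number of these bases for which some instance fails is $o(1)$. Hence
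$$\limsup P_n(\varphi_f)\ge\frac1{1+4\pi}.$$
This proves the theorem for class (i). Note that all witness sets in this construction have size at most $k$.

### Two monadic variables

Suppose $\varphi_f$ has $m$ monadic variables, and put $r=3m$. From two monadic variables $M,Z$, define
$$M_0=\emptyset,\qquad M_1=M\cap Z,\qquad M_{i+1}=(M\cap N_{M_i})\setminus M_{i-1},$$
$$Z_i=(Z\setminus M)\cap N_{M_i},\qquad K_i=V\setminus(M\cup N_{Z_i})\qquad(1\le i\le r).$$
These definitions use two first order variables and no equality. Replace the $j$th monadic variable of $\varphi_f$ by $K_{3j-2}\cup K_{3j-1}\cup K_{3j}$, and quantify only over $M$ and $Z$. The new sentence belongs to class (ii) and implies $\varphi_f$.

For the converse, Chernoff's bound and a union bound give the following property a.a.s. For all disjoint $D_0,D_1$ with $|D_0|\le\kappa/2+r$ and $|D_1|\le2$, more than $\kappa^2$ other vertices are adjacent to all of $D_1$ and to none of $D_0$. Indeed, each count is binomial with mean $\Omega(\sqrt n)$.

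Assume this property, and suppose that $n=n_k$ and $\varphi_f$ has witnesses of size at most $k$. Split each witness into three pieces of size at most $\kappa/2$, and call the pieces $K_1^*,\dots,K_r^*$. Greedily choose an induced path $v_1\dots v_r$ avoiding all pieces, and let $M$ be its vertex set. Let $Z_i^*$ consist of the vertices outside $M$ that have no neighbour in $K_i^*$ and whose only neighbour in $M$ is $v_i$. Put $Z=\{v_1\}\cup\bigcup_iZ_i^*$.

Then $M_i=\{v_i\}$ and $Z_i=Z_i^*$. No vertex of $K_i^*$ has a neighbour in $Z_i$. Every $u\notin M\cup K_i^*$ has one, by the property above with $D_1=\{u,v_i\}$ and $D_0=K_i^*\cup(M\setminus\{v_i\})$. Thus $K_i=K_i^*$, and the new sentence holds. This proves the theorem for class (ii).

### The prefix $\forall\forall\exists$

Write the first order part of the class (i) sentence as
$$\forall x\forall y\,\alpha_0(x,y)\ \wedge\ \bigwedge_{i=1}^r\forall x\exists z\,\alpha_i(x,z).$$
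Add monadic variables $C_1,\dots,C_{2r}$, indexed cyclically. Under the prefix $\forall x\forall y\exists z$, require that:

* $\alpha_0(x,y)$ holds, and $x$ lies in exactly one class $C_i$;
* if $x,y\in C_i$, then $z\in C_{i+1}$;
* if $x,y$ lie in different classes and $y\in C_{2i-1}\cup C_{2i}$, then $\alpha_i(x,z)$ holds.

The second condition, applied with $x=y$, forces all classes to be nonempty. The third then gives each conjunct $\forall x\exists z\,\alpha_i$. Conversely, if the original first order part holds, then any partition into $2r$ nonempty classes satisfies these requirements. So the two sentences are equivalent on graphs with at least $2r$ vertices. This proves the theorem for class (iii). ∎
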